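\documentclass[a4paper,12pt,leqno]{article}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand\V{\bigvee}
\newcommand\down{{\downarrow}}
\newcommand\spp{\varsigma}
\newcommand\inner[2]{\langle #1,#2\rangle}
\newcommand\sections{\mathit{\Gamma}}
\newcommand\Loc{\mathbf{Loc}}
\newcommand\LH{\mathbf{LH}}
\newcommand\Sh{\mathbf{Sh}}
\newcommand\HMB{\mathbf{HMB}}

\begin{document}

\title{Sheaves as modules via binary meets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Resende and Rodrigues that the local homeomorphisms into a locale $B$ are the Hilbert $B$-modules with a Hilbert basis, and that sheaf homomorphisms are the operator adjoints of inverse image homomorphisms. The statement about objects comes from expanding a binary meet in the basis. The statement about morphisms comes from the fact that an element $s$ is a local section exactly when $\inner s-$ preserves binary meets. The proof uses nothing beyond the definitions.
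\end{abstract}

\section{Introduction}

Resende and Rodrigues \cite{RR} showed that sheaves on a locale $B$ can be handled much as Hilbert spaces are. Their theorem says that a $B$-module comes from a local homeomorphism $X\to B$ if and only if it has an inner product, in the sense of Paseka \cite{Paseka}, with a Hilbert basis; that the homomorphisms of such modules are the adjointable functions; and that taking adjoints turns maps of local homeomorphisms bijectively into sheaf homomorphisms. The result has been extended to \'etale groupoids \cite{GSQS} and used in their Morita theory \cite{QR}. Our aim is to give it a simpler proof.

There are two difficulties. The first is that a module with a Hilbert basis is given only as a complete lattice, and must be shown to be an \'etale locale. In \cite[\S3]{RR} the module is identified with the image of a projection matrix, this image is recognized as the locale of subsets of a $B$-valued set \cite[\S2.8]{Borceux}, and a list of identities for bases then gives the local sections. Heymans and Stubbe \cite{HS1,HS2} provide another route, through their theory of locally principally generated modules and its symmetry condition. The second difficulty is to show that the adjoint of a sheaf homomorphism preserves meets. In \cite[\S4]{RR} this is a computation resting on two lemmas about infinite meets of local sections. The converse is treated separately, using Frobenius reciprocity for maps between local homeomorphisms.

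\subsection*{\sc Overview}

After recalling the module language in \S\ref{sec:maps}, we dispose of the first difficulty in \S\ref{sec:hilb} by means of the formula
\[x\wedge y=\V_{s\in\sections}\bigl(\inner xs\wedge\inner ys\bigr)s\;,\]
whose proof takes one line. The right hand side is bilinear, so the module is a locale over $B$. Pairing both sides with $1$ identifies the inner product and shows that the basis consists of local sections (Theorem \ref{thm:objects}). No auxiliary module or matrix is constructed.

In \S\ref{sec:adj} we characterize local sections as the elements $s$ for which $\inner s-$ preserves binary meets. The two axioms of a sheaf homomorphism $h$ then translate, separately and reversibly, into the preservation of $1$ and of binary meets by $h^\dagger$ (Theorem \ref{thm:morphisms}). This settles the second difficulty and its converse together. The theorem of \cite{RR} consists of \ref{thm:objects}, \ref{thm:adjoints} and \ref{cor:iso} below.

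The definitions, and the elementary facts in \S\ref{sec:maps} and \ref{thm:adjoints}, are taken from \cite{RR,Paseka}; we include their proofs. The argument closest to ours is \cite[Example 3.8]{HS2}. There the meet of two canonical basis elements is expanded in the basis, using that their functionals $\inner s-$ preserve meets, but the fact that the module is a locale is imported from \cite{HS1}. The uniqueness of the inner product, which we obtain along the way, is proved for all modular quantal frames in \cite[\S4]{HS2}, and the expression $\inner x1$ for the support is recorded in \cite[\S2.3]{QR}. Lemma \ref{lem:meet} is a coordinate form of the familiar observation that a sup-lattice retract of a locale is a locale. Lemma \ref{lem:sections} is analogous to the description of orthogonal bases by copyable vectors in \cite{CPV}.

\subsection*{\sc Notation and terminology}

A \emph{locale} is a complete lattice in which binary meets distribute over all joins. A \emph{homomorphism} of locales preserves joins and finite meets, and a \emph{map} $f:X\to Y$ is given by a homomorphism $f^*:Y\to X$. We write $f_!$ for the left adjoint of $f^*$ when it exists, and $\down s$ for $\{x\mid x\le s\}$. A \emph{cover} is a subset whose join is the top element $1$.

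Fix a locale $B$. As in \cite{JT}, a \emph{$B$-module} is a complete lattice $X$ with an action $(b,x)\mapsto bx$ that preserves joins in each variable and satisfies $a(bx)=(a\wedge b)x$ and $1x=x$. In particular $bx\le x$. The locale $B$ is a module under $\wedge$. A function is \emph{linear}, or a \emph{homomorphism} of modules, if it preserves joins and the action, and \emph{bilinear} means linear in each variable.

\section{Locales over $B$}\label{sec:maps}

\subsection*{\sc Maps and supports}

A \emph{$B$-locale} is a $B$-module $X$ which is a locale and satisfies $bx=b1\wedge x$. Equivalently, it is a $B$-module in which \emph{the operation $\wedge$ is bilinear}. Indeed, in a $B$-locale $bx\wedge y=b1\wedge x\wedge y=b(x\wedge y)$, and conversely bilinearity gives both the distributive law and $b1\wedge x=b(1\wedge x)=bx$.

The formulas $p^*(b)=b1$ and $bx=p^*(b)\wedge x$ put the $B$-locale structures on a locale $X$ in bijection with the maps $p:X\to B$, and $p$ is called the \emph{projection}. A \emph{map of $B$-locales} is a map $f$ with $f^*$ linear. This holds exactly when $f^*(b1)=b1$ for all $b$, that is, when $f$ commutes with the projections.

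A \emph{support} on a $B$-locale $X$ is a linear function $\spp:X\to B$ such that $x\le\spp(x)1$, or equivalently $\spp(x)x=x$, for all $x$. Since $\spp(b1)=b\wedge\spp(1)\le b$, a support is the same thing as a linear left adjoint of $p^*$. So there is at most one, and it exists exactly when $p$ is an open map. In that case $X$ is called \emph{open}.

\subsection*{\sc Local sections}

\begin{definition}
An element $s$ of an open $B$-locale $X$ is a \emph{local section} if $\spp(x)s=x$ whenever $x\le s$; equivalently, if
\begin{equation}\label{eq:section}
\spp(x\wedge s)s=x\wedge s\qquad\text{for all }x\in X\;.
\end{equation}
We call $X$ \emph{\'etale} if the set $\sections_X$ of its local sections is a cover. The \'etale $B$-locales and their maps form the category $B$-$\LH$.
\end{definition}

Recall that $p:X\to B$ is a \emph{local homeomorphism} if there is a cover $\sections$ of $X$ and, for each $s\in\sections$, an element $e_s\in B$ and an order isomorphism $\theta_s:\down e_s\to\down s$ with $\theta_s(b\wedge e_s)=p^*(b)\wedge s$ for all $b\in B$.

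\begin{lemma}\label{lem:lh}
The \'etale $B$-locales are the $B$-locales whose projections are local homeomorphisms.
\end{lemma}

\begin{proof}
For a local section $s$ put $e_s=\spp(s)$ and $\theta_s(b)=bs$. Then $\theta_s(b\wedge e_s)=bs$, and the restriction of $\spp$ to $\down s$ is inverse to $\theta_s$.

Conversely, let $\sections$ and the $\theta_s$ be given. Each $\theta_s:b\mapsto bs$ is linear, hence so is $\spp(x)=\V_{s\in\sections}\theta_s^{-1}(x\wedge s)$, and $\spp(x)1\ge\V_{s\in\sections}x\wedge s=x$. Thus $X$ is open. Any $x\le s\in\sections$ has the form $bs$, so $\spp(x)s=b\spp(s)s=x$.
\end{proof}

\section{Hilbert bases}\label{sec:hilb}

\subsection*{\sc Binary meets}

\begin{definition}
A \emph{pre-Hilbert $B$-module} is a $B$-module $X$ with a symmetric bilinear function $\inner--:X\times X\to B$, its \emph{inner product}. It is a \emph{Hilbert $B$-module} if the inner product is \emph{non-degenerate}, meaning that $\inner x-=\inner y-$ implies $x=y$. A \emph{Hilbert basis} is a subset $\sections\subset X$ such that
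\begin{equation}\label{eq:basis}
x=\V_{s\in\sections}\inner xs s\qquad\text{for all }x\in X\;.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:meet}
A pre-Hilbert $B$-module $X$ with a Hilbert basis $\sections$ is a $B$-locale, and for all $x,y\in X$
\begin{equation}\label{eq:meet}
x\wedge y=\V_{s\in\sections}\bigl(\inner xs\wedge\inner ys\bigr)s\;.
\end{equation}
\end{lemma}

\begin{proof}
By monotonicity, and by \eqref{eq:basis} for $x\wedge y$, $x$ and $y$,
\[x\wedge y=\V_{s\in\sections}\inner{x\wedge y}s s\le\V_{s\in\sections}\bigl(\inner xs\wedge\inner ys\bigr)s\le x\wedge y\;.\]
The right hand side of \eqref{eq:meet} is bilinear in $x$ and $y$, because $\wedge$ is bilinear on $B$. Hence $X$ is a $B$-locale.
\end{proof}

\subsection*{\sc The characterization of \'etale $B$-locales}

\begin{theorem}\label{thm:objects}
For a $B$-module $X$ the following are equivalent:
\begin{enumerate}
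\item $X$ admits an inner product with a Hilbert basis;
\item $X$ admits a non-degenerate inner product with a Hilbert basis;
\item $X$ is an \'etale $B$-locale.
\end{enumerate}
When they hold, the inner product is necessarily $\inner xy=\spp(x\wedge y)$, and its Hilbert bases are exactly the covers by local sections.
\end{theorem}

\begin{proof}
Conditions 1 and 2 are equivalent because \eqref{eq:basis} recovers $x$ from $\inner x-$.

Assume 3. Then $\inner xy=\spp(x\wedge y)$ is symmetric and bilinear. Any cover $\sections\subset\sections_X$ is a Hilbert basis, since $x=\V_{s\in\sections}x\wedge s=\V_{s\in\sections}\inner xs s$ by \eqref{eq:section}.

Assume 1, with basis $\sections$. By \ref{lem:meet}, $X$ is a $B$-locale. Put $\spp(x)=\inner x1$. From \eqref{eq:basis} we read off that $x\le\spp(x)1$ and $1\le\V\sections$, so $\spp$ is a support and $\sections$ is a cover. Apply $\spp$ to \eqref{eq:meet}. As $\inner ys=\inner sy\le\spp(s)$, we get
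\[\spp(x\wedge y)=\V_{s\in\sections}\inner xs\wedge\inner sy=\Bigl\langle\V_{s\in\sections}\inner xs s,\,y\Bigr\rangle=\inner xy\;.\]
So if $x\le s\in\sections$ then $\spp(x)=\inner xs$, and
\[x=\spp(x)x\le\spp(x)s=\inner xs s\le x\;.\]
Thus $\sections$ is a cover by local sections, and $X$ is \'etale. The formula for the inner product has been proved on the way.
\end{proof}

From now on each \'etale $B$-locale carries this inner product.

\section{Adjoints}\label{sec:adj}

\subsection*{\sc Module homomorphisms}

A function $h:X\to Y$ between pre-Hilbert $B$-modules is \emph{adjointable} if there is a function $h^\dagger:Y\to X$, its \emph{adjoint}, with $\inner{h(x)}y=\inner x{h^\dagger(y)}$ for all $x$ and $y$. Write $B$-$\HMB$ for the category of Hilbert $B$-modules that have a Hilbert basis, with linear functions as morphisms.

\begin{theorem}\label{thm:adjoints}
Let $X$ and $Y$ be pre-Hilbert $B$-modules, and let $\sections$ be a Hilbert basis of $X$. Every linear $h:X\to Y$ has a unique adjoint, namely the linear function
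\begin{equation}\label{eq:adjoint}
h^\dagger(y)=\V_{s\in\sections}\inner{h(s)}y s\;.
\end{equation}
If $Y$ is a Hilbert module then, conversely, every adjointable $h:X\to Y$ is linear. The operation $(-)^\dagger$ is a strong self-duality of $B$-$\HMB$: it is a contravariant functor that fixes objects and satisfies $h^{\dagger\dagger}=h$.
\end{theorem}

\begin{proof}
With $h^\dagger$ defined by \eqref{eq:adjoint},
\[\inner x{h^\dagger(y)}=\V_{s\in\sections}\inner xs\wedge\inner{h(s)}y=\Bigl\langle h\Bigl(\V_{s\in\sections}\inner xs s\Bigr),\,y\Bigr\rangle=\inner{h(x)}y\;.\]
Uniqueness follows from non-degeneracy in $X$. If $h$ is adjointable then each function $x\mapsto\inner{h(x)}y=\inner x{h^\dagger(y)}$ is linear, so $h$ is linear by non-degeneracy in $Y$. Finally, symmetry and uniqueness give $h^{\dagger\dagger}=h$, $\mathrm{id}^\dagger=\mathrm{id}$ and $(k\circ h)^\dagger=h^\dagger\circ k^\dagger$.
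\end{proof}

\subsection*{\sc Sheaves and their homomorphisms}

\begin{definition}
A \emph{sheaf homomorphism} between \'etale $B$-locales is a linear function $h:X\to Y$ such that $\spp\circ h=\spp$ and $h(\sections_X)\subset\sections_Y$. These are the morphisms of the category $B$-$\Sh$.
\end{definition}

Since $\sections_X$ generates $X$, it is the same to require $\spp(h(s))=\spp(s)$ only for local sections $s$.

\begin{lemma}\label{lem:sections}
An element $s$ of an \'etale $B$-locale $X$ is a local section if and only if $\inner s-:X\to B$ preserves binary meets.
\end{lemma}

\begin{proof}
We have
\[\inner s{x\wedge y}=\inner{x\wedge s}y\qquad\text{and}\qquad\inner sx\wedge\inner sy=\inner{\spp(x\wedge s)s}y\;.\]
By non-degeneracy these agree for all $x$ and $y$ exactly when \eqref{eq:section} holds.
\end{proof}

\begin{theorem}\label{thm:morphisms}
Let $h:X\to Y$ be a linear function between \'etale $B$-locales.
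\begin{enumerate}
\item $\spp\circ h=\spp$ if and only if $h^\dagger(1)=1$.
\item $h(\sections_X)\subset\sections_Y$ if and only if $h^\dagger$ preserves binary meets.
\item If $h$ is a sheaf homomorphism then $h$ is left adjoint to $h^\dagger$. In particular $h^\dagger$ preserves all meets.
\end{enumerate}
\end{theorem}

\begin{proof}
1. We have $\spp(h(x))=\inner x{h^\dagger(1)}$ and $\spp(x)=\inner x1$. Now use non-degeneracy.

2. For $s\in\sections_X$ and $y,z\in Y$ we have, using \ref{lem:sections} in the second line,
\begin{align*}
\inner{h(s)}{y\wedge z}&=\inner s{h^\dagger(y\wedge z)}\;,\\
\inner{h(s)}y\wedge\inner{h(s)}z&=\inner s{h^\dagger(y)\wedge h^\dagger(z)}\;.
\end{align*}
By \ref{lem:sections}, the left hand sides agree for all $s,y,z$ exactly when $h(\sections_X)\subset\sections_Y$. As $\sections_X$ is a Hilbert basis, the right hand sides agree for all $s,y,z$ exactly when $h^\dagger$ preserves binary meets.

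3. Take $\sections=\sections_X$ in \eqref{eq:adjoint}. Each $h(s)$ is a local section, so by \eqref{eq:section}
\[h(h^\dagger(y))=\V_{s\in\sections_X}\inner{h(s)}y h(s)=\V_{s\in\sections_X}h(s)\wedge y\le y\;.\]
Also $\inner sx=\spp(h(s\wedge x))\le\inner{h(s)}{h(x)}$, so
\[x=\V_{s\in\sections_X}\inner sx s\le\V_{s\in\sections_X}\inner{h(s)}{h(x)}s=h^\dagger(h(x))\;.\qedhere\]
\end{proof}

\begin{corollary}\label{cor:iso}
For every map $f:X\to Y$ of \'etale $B$-locales, $f_!$ exists and equals $(f^*)^\dagger$. The assignment $f\mapsto f_!$ is an isomorphism of categories $B$-$\LH\to B$-$\Sh$ that fixes objects.
\end{corollary}

\begin{proof}
By \ref{thm:adjoints}, $h\mapsto h^\dagger$ is a bijection from the linear functions $X\to Y$ to the linear functions $Y\to X$, and it reverses composition. By parts 1 and 2 of \ref{thm:morphisms}, it matches the sheaf homomorphisms with the linear functions that preserve finite meets, which are the inverse images $f^*$ of the maps of $B$-locales. By part 3, the sheaf homomorphism $(f^*)^\dagger$ is left adjoint to $f^*$.
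\end{proof}

We have not used the standard fact that such a map $f$ is itself a local homeomorphism, and it now follows. For $s\in\sections_X$ the local section $t=f_!(s)$ satisfies $\spp(t)=\spp(s)$ and $s\le f^*(t)$. So $y\mapsto f^*(y)\wedge s$ sends $y$ and $y\wedge t$ to the same element, and sends $bt$ to $bs$. On $\down t$ it is therefore the composite isomorphism $\down t\cong\down\spp(s)\cong\down s$ given by the proof of \ref{lem:lh}. Hence $B$-$\LH$ is isomorphic to the slice over $B$ of the category of locales and local homeomorphisms.

\end{document}
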